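\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Op}{Op}

\title{\bf The index defect and the Savin--Sternin formula on stratified manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the Savin--Sternin index formula for elliptic operators with a
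symmetry condition on manifolds with arbitrarily many strata. The formula follows from the
fact that an orientation-reversing involution of the covariables changes the sign of the
index defect.
\end{abstract}

\section{Introduction}

The subject of this paper is the index problem on compact stratified manifolds. A
zero-order pseudodifferential operator ($\psi$DO) on such a manifold has one symbol for
each stratum, and it is Fredholm when all of them are invertible \cite{NSS1,NSS2}. One would
like to split its index into homotopy invariant contributions of the separate strata.

Under a symmetry condition on the symbol, this was done for conical points in \cite{SSS}
and for edges in \cite{NSSS}. Savin and Sternin \cite[Theorem~7.1]{SS} obtained the formula
for any number of strata. Their proof, the only one we know, rests on surgery in phase
space. Since the Atiyah--Bott obstruction may be nonzero, they enlarge the calculus by
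nonlocal operators, extend the topological index to these, and apply an index theorem for
nonlocal operators. They also use $K$-groups computed in the homotopy classification
\cite{NSS2}.

Here the same theorem is proved with ordinary $\psi$DO alone. The only index theorem used
is the Atiyah--Singer theorem on closed manifolds, and the homotopy classification is not
needed.

The idea is as follows. The \emph{defect} of an operator, that is, its index minus the
Atiyah--Singer integral, depends only on the data near the singular stratum. Let $s$ be the
symbol there and let $h$ be an orientation-reversing involution of the covariables. The
operation $s\mapsto\bar s=(h^*s)^{-1}$ preserves the Atiyah--Singer integrand. After passing
to a multiple, $s$ is homotopic to $\bar s$, and their defects differ by an integral over
the homotopy. Applying the bar to this homotopy exchanges its endpoints and preserves the
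integral. Hence the two defects are equal.

Section~\ref{s-calc} lists the properties of the calculus. The defect is studied in
Sections~\ref{s-def} and~\ref{s-proof}. Section~\ref{s-sym} recalls the terms of the index
formula, which is proved in Section~\ref{s-ind}. The appendix contains the $K$-theory
computation that produces the homotopy.

Several ingredients come from earlier work. Lemma~\ref{local} is a version of the relative
index theorem \cite{GL,NS}, proved with Bunke's rotation \cite{Bu}. The factorization in
Section~\ref{s-ind} is taken from \cite{SS}. So is the idea of finding the sign of $h^*$ one
stratum at a time; we treat a single stratum by means of a crossed product by dilations, in
the spirit of \cite{DS}. Multiples of a symbol are compared with their images under an
involution both in \cite{SS} and in \cite{SSodd}.

\section{Operators on stratified manifolds}\label{s-calc}

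We use the calculus of \cite{NSS1} and \cite[Section~2]{NSS2}, closed in norm, with the
strata numbered as in \cite{SS}.

\paragraph{1. Strata.}
Let $\cM=\cM_0\supset\cM_1\supset\dots\supset\cM_r$ be a compact stratified manifold. The
open stratum $\cM_j\setminus\cM_{j+1}$ is the interior $M_j^\circ$ of a compact manifold
with corners $M_j$, and its cotangent bundle extends to a bundle $T^*\cM_j$ over $M_j$, with
sphere bundle $S^*\cM_j$. For $j\ge1$ it has a neighborhood fibered in cones $K_{\Omega_j}$
with stratified base $\Omega_j$. We call $\cM_1$ the \emph{singular stratum}. Bundles,
interior symbols, integrals and topological $K$-groups over a subset of $\cM$ are always
taken over its preimage in the blowup $M=M_0$.

\paragraph{2. Symbols.}
Three properties of the calculus will be used.

\medskip\noindent
(A) \emph{The symbol algebra} \cite[Section~2.2]{NSS2}. The class of $\psi$DO is
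diffeomorphism invariant, and $\psi$DO commute with $C(\cM)$ modulo the compact operators
$\cK$. Modulo $\cK$, they form the algebra of all compatible collections
$\sigma=(\sigma_0,\dots,\sigma_r)$. Here $\sigma_0\in C(S^*\cM)$ is the \emph{interior
symbol}. For $j\ge1$, the component $\sigma_j$ is a family of operators in
$L^2(K_{\Omega_j})$ parametrized by $T^*\cM_j\setminus0$. This family has symbols
$\sigma_l(\sigma_j)$, $l<j$, of its own. Compatibility means that $\sigma_l(\sigma_j)$ is
the restriction of $\sigma_l$ to the face of $M_l$ lying over $M_j$. Every interior symbol
belongs to some compatible collection. An operator with invertible symbol is called
\emph{elliptic}; it is Fredholm.

\medskip\noindent
(B) \emph{Symbols on one stratum} (\cite[Section~2.2]{NSS2}, \cite[Appendix]{NSS3}). Let
$I_j$, $j\ge1$, be the ideal defined by $\sigma_0=\dots=\sigma_{j-1}=0$, so that
$I_{r+1}=0$. Write the radial variable of the cone as $e^{-t}$ and identify
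$L^2(K_{\Omega_j})$ with $L^2(\RR_t,L^2(\Omega_j))$. The quotient $I_j/I_{j+1}$, viewed as
an algebra of families $\sigma_j(x,\xi)$, contains the families
\begin{equation}\label{elem}
 u(x,e^{-t}\xi)\,v(-i\partial_t),\qquad
 u\in C_0\bigl(T^*\cM_j,\cK L^2(\Omega_j)\bigr),\quad v\in C_0(\RR).
\end{equation}
The conormal symbol, which takes \eqref{elem} to $u(x,0)v(p)$, gives an exact sequence
\begin{equation}\label{conormal}
 0\to C\bigl(S^*\cM_j,\cK L^2(K_{\Omega_j})\bigr)\to I_j/I_{j+1}\to
 C_0\bigl(M_j\times\RR,\cK L^2(\Omega_j)\bigr)\to0 .
\end{equation}

\medskip\noindent
(C) \emph{Quantization along a stratum.} Let $P$ be elliptic with symbol
$(1,\dots,a,\dots,1)$, where $a$ stands in place $j\ge1$. Then $a=1$ over $\partial M_j$,
and $a$ has compact fiber variation by \eqref{conormal}. It therefore defines a Fredholm
operator $\Op(a)$ in $L^2(M_j^\circ,L^2(K_{\Omega_j}))$ in the sense of Luke \cite{Lu}, and
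\begin{equation}\label{luke}
 \ind P=\ind\Op(a).
\end{equation}
Indeed, after a small deformation $a=1$ near $\partial M_j$. Let $\varphi$ be a cutoff
function equal to $1$ near the tips of the cones. Then $(1-\varphi)(a-1)$ is compact-valued
and tends to zero as $\xi\to\infty$, so $\Op(a)=1+\varphi\Op(a-1)\varphi$ modulo $\cK$. Read
on $\cM$, the last expression is an operator with the symbol of $P$, by the definition of
$\psi$DO near a stratum.

\paragraph{3. Admissible involutions.}
Over the preimage of $M_j^\circ$, $j\ge1$, the bundle $T^*\cM$ splits as
$T^*\cM_j\oplus T^*\Omega_j\oplus\RR$. An endomorphism $h$ of $T^*\cM$, defined near
$\cM_1$, is \emph{admissible} \cite{SS} if it has the form $h_j\oplus1\oplus1$ in each of
these splittings, with $h_j$ an endomorphism of $T^*\cM_j$. Put $h_0=h$.

Throughout the paper, \emph{$h$ is an admissible orientation-reversing involution}. Thus
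$h_j^2=1$ and $\det h_j=-1$ for all $j$. It acts on compatible collections near $\cM_1$ by
$(h^*\sigma)_j(x,\xi)=\sigma_j(x,h_j\xi)$.

\section{Index defect}\label{s-def}

\paragraph{1. The Atiyah--Singer density.}
Let $D:L^2(\cM,E)\to L^2(\cM,F)$ be elliptic with symbol $\sigma$. In this section and the
next, interior symbols are smooth and $E$, $F$, $T^*\cM$ carry connections. Put
\[
 \alpha(\sigma)=\int_{[0,1]\times S^*_x\cM}
 \ch\bigl((1-\lambda)\nabla^E+\lambda\,\sigma_0^{-1}\nabla^F\sigma_0\bigr)
 \Td(T^*\cM\otimes\CC).
\]
The cylinder $[0,1]\times S^*\cM$ is oriented as $T^*\cM$, with $\lambda\in[0,1]$ as the
radial variable. The top-degree part of the form is integrated along the fibers, which gives
a density on $M$. This is the Chern--Weil density of $\ch[\sigma_0]\Td(T^*\cM\otimes\CC)$.
It is additive under direct sums, vanishes for identity symbols, and satisfies
\begin{equation}\label{signs}
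 \alpha(\sigma^{-1})=-\alpha(\sigma),\qquad \alpha(h^*\sigma)=-\alpha(\sigma).
\end{equation}
For the first equality, conjugate the connection by $\sigma_0$ and replace $\lambda$ by
$1-\lambda$. The second holds because $h$ fixes the base and reverses the orientation of the
fibers.

\begin{definition}
The \emph{defect} of $D$ is the number $\delta(D)=\ind D-\int_M\alpha(\sigma)$.
\end{definition}

The Atiyah--Singer theorem \cite{AS} states that $\delta=0$ on closed smooth manifolds.

\paragraph{2. Locality.}
Let $D$ and $D'$ be elliptic operators on $\cM$ and $\cM'$. Suppose that neighborhoods of
the two singular strata are identified by a diffeomorphism, together with the bundles and
connections over them.

\begin{lemma}\label{local}
If $\sigma(D')=\sigma(D)$ near the singular stratum, then $\delta(D')=\delta(D)$.
\end{lemma}

\begin{proof}
1. Cut along a closed smooth hypersurface $Y$ in the common neighborhood, so that
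$\cM=W\cup_YX$ and $\cM'=W\cup_YX'$ with $X$, $X'$ smooth. We construct a smooth piece $Z$
that can replace $W$.

Let $X_1$ be $X$ enlarged by a collar in $W$. On the cospheres over $\partial X_1$ take
coordinates $\omega\in S^*\partial X_1$ and $\theta\in[0,1]$ such that the poles
$\theta=0,1$ are the two conormals and $\theta\mapsto1-\theta$ reflects the conormal
variable. Let $a$ and $b$ be the values of $\sigma_0=\sigma_0(D)$ at these poles. The
invertible symbols
\[
 H_\tau(\omega,\theta)=\sigma_0\bigl(\omega,\theta+\tau(1-\theta)\bigr)\,
 \sigma_0\bigl(\omega,\tau(1-\theta)\bigr)^{-1}a,\qquad 0\le\tau\le1,
\]
equal $a$ and $b$ at the poles and join $\sigma_0$ to $b\,\sigma_0(\omega,1-\theta)^{-1}a$.
Take $\sigma_0$ on $X_1$, then $H$ on $\partial X_1\times[0,1]$, and then $\sigma_0^{-1}$ on
a reflected copy of $X_1$, whose bundles are attached by $a$ and $b$. This is an elliptic
symbol on a closed manifold $Z\cup_YX$. Smooth it away from $X$ and extend the connections.
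Near $Y$, the piece $Z$ carries the same data as $W$.

2. We now have four elliptic operators $D_{WX}=D$, $D_{WX'}=D'$, $D_{ZX}$, $D_{ZX'}$, and
\begin{equation}\label{paste}
 \ind(D_{WX}\oplus D_{ZX'})=\ind(D_{WX'}\oplus D_{ZX}).
\end{equation}
Indeed, on each side the manifold consists of the same four pieces and two necks
$Y\times[-1,1]$, the first starting at $W$ and the second at $Z$. Let $R$ be the identity on
the four pieces. On the pair of necks let it be a smooth path of unitary $2\times2$
matrices, equal to $1$ near $-1$ and to the transposition near $1$. Then $R$ is an
isomorphism of the $L^2$-spaces, and on the necks it commutes with the symbol
$\sigma_0\oplus\sigma_0$. By (A) and a partition of unity, it intertwines the two operators
in \eqref{paste} modulo $\cK$.

The integrals of $\alpha$ on the two sides of \eqref{paste} also agree. Since
$\delta(D_{ZX})=\delta(D_{ZX'})=0$, the lemma follows.
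\end{proof}

\paragraph{3. Change of sign.}
In the same situation, the involution acts on the defect as follows.

\begin{theorem}\label{odd}
If $\sigma(D')=h^*\sigma(D)$ near the singular stratum, then $\delta(D')=-\delta(D)$.
\end{theorem}

\section{Proof of Theorem~\ref{odd}}\label{s-proof}

\paragraph{1. A homotopy near the singular stratum.}
Choose $W$ as above, without closed smooth components and so small that the hypothesis holds
on it. Let $\Sigma_W$ be the algebra of compatible collections whose interior symbol is
given only over $W$. For an elliptic symbol $s$ over $W$ put $\bar s=(h^*s)^{-1}$, keeping
the connections. By \eqref{signs},
\begin{equation}\label{bar}
 \bar{\bar s}=s,\qquad \alpha(\bar s)=\alpha(s).
\end{equation}
Let $s=\sigma(D)|_W$. A parametrix $\bar D$ of $D'$ has symbol $\bar s$ over $W$, and
$\delta(\bar D)=-\delta(D')$. So we must prove that $\delta(D)=\delta(\bar D)$. In doing so
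we may replace $D$ and $D'$ by direct sums of $N$ copies and add identity operators.

\begin{lemma}\label{homotopy}
After such changes, there is a smooth path $s_\tau$ of elliptic symbols over $W$ with
$s_0=s$ and with $s_1$ equal to $\bar s$ up to bundle isomorphisms.
\end{lemma}

\begin{proof}
The domain bundles of $D$ and $D'$ form one bundle over the compact space $M\cup_WM'$. Make
it trivial by adding the identity of a complementary bundle. As $W$ has no closed smooth
components, $T^*\cM|_W$ has a nowhere vanishing section. The value of the interior symbol on
this section trivializes $F|_W$. Thus $s$ is an invertible matrix over $\Sigma_W$.

The class $[s]-[\bar s]=[s]+h^*[s]\in K_1(\Sigma_W)$ is $h^*$-invariant. By
Proposition~\ref{K}, $N([s]-[\bar s])=[u]$ for some $N\ge1$ and some smooth invertible
matrix function $u$ over $W$. This means that $s^{\oplus N}\oplus1$ is homotopic to
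$u(\bar s^{\oplus N}\oplus1)$, once the matrices are large enough. Approximation makes the
path smooth.
\end{proof}

\paragraph{2. Two computations of the defect.}
Along the path, interpolate linearly between the connections on the bundles of $s$ and those
transported from $\bar s$. Take a smooth function $\chi:\cM\to[0,1]$, equal to $1$ near
$\cM_1$ and supported in the interior of $W$. Define $s_\chi$ by substituting
$\tau=\chi(x)$ in the symbols and connections. It equals $s_1$ near $\cM_1$ and $s$ near
$Y$.

Replace $s$ by $s_\chi$ in the symbol of $D$. The homotopy $s_{\tau\chi}$ shows that the
index does not change. By Lemma~\ref{local}, the defect becomes $\delta(\bar D)$. Therefore
\[
 \delta(D)-\delta(\bar D)=\int_W\bigl(\alpha(s_\chi)-\alpha(s)\bigr).
\]
The path $\overline{s_\tau}$ starts at $\bar s$ and ends at $s$, up to bundle isomorphisms
that preserve the connections. The same argument, applied to $\bar D$ and this path, gives
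\[
 \delta(\bar D)-\delta(D)=\int_W\bigl(\alpha(\overline{s_\chi})-\alpha(\bar s)\bigr).
\]
The right-hand sides are equal by \eqref{bar}. Hence $\delta(D)=\delta(\bar D)$. \qed

\section{Symmetries and invariants of symbols}\label{s-sym}

The definitions in this section are those of \cite{SS}.

\paragraph{1. Symmetries.}
A \emph{symmetry} $G=(g,h,e,f)$ consists of $h$, a diffeomorphism $g$ between neighborhoods
of $\cM_1$, and isomorphisms $e:E\to g^*E$, $f:F\to g^*F$ near $\cM_1$. Let $dg_j$ be the
induced map of $T^*\cM_j$ covering $g$. The symmetry acts on compatible collections near
$\cM_1$ by
\[
 G\sigma_j=f^{-1}\bigl[h_j^*(dg_j)^*\sigma_j\bigr]e .
\]
An elliptic operator $D$ with symbol $\sigma$ is \emph{$G$-invariant} if
$G\sigma_j=\sigma_j$ over $\partial M_j$ for all $j\ge0$. Let $D$ be such an operator.

\paragraph{2. The smooth stratum.}
Glue a first copy of $T^*\cM$ to a second one over $\partial M$ by $dg_0\circ h$, and glue
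the copies of $E$ and $F$ by $e$ and $f$. We obtain a vector bundle $\cT$ over $M\cup_gM$,
on which the two copies of $\sigma_0$ define a class $[\sigma_0,G]\in K^0_c(\cT)$. The
gluing map reverses orientation, so the two copies of $T^*\cM$ add up to a cycle $[\cT]$.
Put
\[
 \ind_t(D\cup D)=\bigl\langle\ch[\sigma_0,G]\Td(\cT\otimes\CC),[\cT]\bigr\rangle .
\]

\begin{remark}
In \cite{SS} it is assumed that $G\sigma_0=\sigma_0$ on a neighborhood of $\partial M$, and
the copies are glued over all of it. The number is the same, because the projection of $\cT$
onto that space respects the symbol class, the Todd class and the cycle.
\end{remark}

\paragraph{3. The other strata.}
The collection $\widetilde\sigma=(\sigma_0,G\sigma_1,\dots,G\sigma_r)$ is compatible, since
$\sigma_0=G\sigma_0$ over $\partial M$. We have
\begin{equation}\label{quot}
 \sigma\widetilde\sigma^{-1}=(1,a_1,\dots,a_r),\qquad a_j=\sigma_j[G\sigma_j]^{-1}.
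\end{equation}
Each $a_l$ equals $1$ over $\partial M_l$, so compatibility gives $\sigma_l(a_j)=1$ for
$l<j$. Hence $(1,\dots,a_j,\dots,1)$ is compatible too. It is the symbol of an elliptic
operator $P_j$, and (C) provides the Fredholm operator $\Op(a_j)$.

\section{Index theorem}\label{s-ind}

\begin{theorem}[{\cite[Theorem~7.1]{SS}}]
Let $G=(g,h,e,f)$ be a symmetry in which the admissible endomorphism $h$ is an
orientation-reversing involution. Then every $G$-invariant elliptic operator $D$ on $\cM$
satisfies
\[
 \ind D=\frac12\ind_t(D\cup D)+
 \frac12\sum_{j=1}^r\ind\Op\bigl(\sigma_j(D)[G\sigma_j(D)]^{-1}\bigr).
\]
\end{theorem}

\begin{proof}
1. Let $\widetilde D$ have symbol $\widetilde\sigma$. By \eqref{quot},
$D=P_1\cdots P_r\widetilde D$ modulo $\cK$, and \eqref{luke} gives
\[
 \ind D-\ind\widetilde D=\sum_{j=1}^r\ind\Op(a_j).
\]
It remains to show that
\begin{equation}\label{sum}
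 \ind\widetilde D+\ind D=\ind_t(D\cup D).
\end{equation}

2. Place $\widetilde D$ on the first copy of $\cM$ and $D$ on the second. Both sides of
\eqref{sum} make sense for any pair of elliptic symbols $(\widetilde\sigma,\sigma)$ with
$\widetilde\sigma_0=G\sigma_0$ over $\partial M$, and they are stable under small
perturbations of the pair. Approximate $\sigma$ by a smooth symbol $\sigma'$, and
$\widetilde\sigma$ by $\chi G\sigma'+(1-\chi)\sigma'$, where $\chi$ is a cutoff function as
above with support close to $\cM_1$. We may thus assume that the interior symbols are smooth
and that $\widetilde\sigma=G\sigma$ near $\cM_1$.

Choose connections on the two copies which correspond near $\cM_1$ under $e$, $f$ and
$dg_0$. By averaging, take the connection on the first cotangent bundle to be $h$-invariant
there. Then all the connections respect the gluing that defines $\cT$, so
\[
 \ind_t(D\cup D)=\int_M\alpha(\widetilde\sigma)+\int_M\alpha(\sigma).
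\]
Now identify the neighborhoods of the two singular strata by $g$, $e$, $f$. Then
$\widetilde\sigma=h^*\sigma$ there, and Theorem~\ref{odd} gives
$\delta(\widetilde D)+\delta(D)=0$. This is \eqref{sum}.
\end{proof}

\section{Appendix. Invariant classes in $K$-theory}

\begin{proposition}\label{K}
Every $h^*$-invariant element of $K_1(\Sigma_W)$ has a positive multiple in the image of
$K^1(W)$.
\end{proposition}

\begin{proof}
For an abelian group $A$ with involution $h^*$, let $A^+$ be the invariant part of
$A\otimes\QQ$. The functor $A\mapsto A^+$ is exact. We must show that
$K^1(W)^+\to K_1(\Sigma_W)^+$ is onto.

1. Let $V$ be $T^*\cM|_W$ or $T^*\cM_j$, $j\ge1$. The Chern character followed by
integration along the fibers is injective on $K^0_c(V)\otimes\QQ$, by the Thom isomorphism
with coefficients in the orientation system of $V$. The involution fixes the base and
reverses the orientation of the fibers, so it changes the sign of this map. Hence
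$K^0_c(V)^+=0$.

2. Let $j\ge1$, and let $\RR$ act on $B=C_0(T^*\cM_j,\cK L^2(\Omega_j))$ by dilations of the
fibers. The closed span of the families \eqref{elem} is the image of $B\rtimes\RR$ in the
regular representation induced by the evaluations at nonzero covectors. This representation
is faithful, because the evaluations separate $B$ and $\RR$ is amenable. The families with
$u(x,0)=0$ densely span the ideal in \eqref{conormal}, and the functions $u(x,0)v(p)$
densely span the quotient. Thus $I_j/I_{j+1}=B\rtimes\RR$.

For every action of $\RR$ on a $C^*$-algebra $B$ there is an isomorphism
$K_1(B\rtimes\RR)\simeq K_0(B)$, natural under equivariant homomorphisms \cite{Co}. Here
$K_0(B)=K^0_c(T^*\cM_j)$, and $h_j$ commutes with dilations. So $K_1(I_j/I_{j+1})^+=0$ by
step~1. Starting from $I_{r+1}=0$, the exact sequences
$K_1(I_{j+1})\to K_1(I_j)\to K_1(I_j/I_{j+1})$ give $K_1(I_1)^+=0$.

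3. Consider the maps
\[
 K^1(W)^+\longrightarrow K_1(\Sigma_W)^+\stackrel{\sigma_0}{\longrightarrow}
 K^1(S^*\cM|_W)^+ .
\]
The second is injective, since $K_1(I_1)^+=0$. The composition is onto, since the next term
in the exact sequence of the ball and sphere bundles is $K^0_c(T^*\cM|_W)^+=0$. Hence the
first map is onto.
\end{proof}

\end{document}
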